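\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\lf}{\mathrm{l}}
\newcommand{\rt}{\mathrm{r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Maximal amplitude for the sixth-order nonlinear Schr\"odinger equation]
{Maximal amplitude of bound-state solitons and rogue waves with radiation for the
sixth-order nonlinear Schr\"odinger equation via inverse scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

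\begin{document}

\begin{abstract}
We determine the greatest amplitude that a solution of the sixth-order nonlinear
Schr\"odinger equation can reach with given conserved scattering data. Poles of any
order are allowed, and the reflection coefficient need not vanish. For zero boundary
conditions the maximum is $\frac12\|q\|_2^2+\frac1\pi\int\log(1+|s_{21}|)\,dk$, with no
assumption on eigenvalues or spectral singularities. On a background of height $A$
there are two cases. If the branch cut carries no reflection, the maximum is
$(2N+1)A+2\sum\im k_j+\frac1\pi\int\arcsinh|R|\,dk$, where $N$ is the order of the
rogue wave. Otherwise the amplitude is unbounded on the isospectral class. Each of the
two maxima is attained by a profile that is unique up to translation and phase, and
this profile satisfies a stability inequality with absolute constants. The results hold
for the whole focusing hierarchy, including the cubic equation.

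\medskip
\noindent\emph{Key words:} Inverse scattering transform; Sixth-order nonlinear
Schr\"odinger equation; Bound-state soliton; Rogue wave; Maximal amplitude.
\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering transform (IST) splits a solution of an integrable equation into
coherent structures, given by poles, and radiation, given by a reflection coefficient.
For the focusing nonlinear Schr\"odinger (NLS) equation it is available with zero
boundary conditions (ZBCs) \cite{ZS,Zhou} and with nonzero boundary conditions (NZBCs)
\cite{BK,BM}, and its inverse step is a Riemann-Hilbert problem (RHP). The poles and the
modulus of the reflection coefficient on $\R$ do not change in time. It is natural to
ask how high a wave these conserved data permit.

Bound-state solitons correspond to poles of higher order. They go back to Zakharov and
Shabat \cite{ZS}, and their large-order behavior was found by Bilman and Buckingham
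\cite{BB}. A reflectionless solution with eigenvalues $k_j$ satisfies the sharp bound
$|q|\le2\sum\im k_j$. The extremal multi-solitons have recently been studied by
Gkogkou, Mazzuca and McLaughlin; see \cite{GMM} and the references there.

Rogue waves correspond to singularities at the branch points, and they were brought
into the IST by Bilman and Miller \cite{BM}. The fundamental rogue wave of order $N$
reaches $2N+1$ times the background \cite{WYWH,BLM}. Chin et al.\ \cite{Chin} showed
that a suitable Darboux transformation at $\kappa$ adds $2\im\kappa$ to the peak on any
background. For finite-gap solutions, Bertola and Tovbis \cite{BT} and Wright
\cite{Wright} proved that the maximal amplitude is the sum of the imaginary parts of the
branch points in the upper half plane. None of these results gives the contribution of
a nonzero reflection coefficient, and we know of no earlier sharp bound that does.

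We work with the sixth-order nonlinear Schr\"odinger (SONLS) equation \cite{Ank}
\begin{equation}\label{sonls}
iq_t+\tfrac12q_{xx}+q|q|^2+\delta K(q)=0,\qquad \delta\in\R,
\end{equation}
where
\begin{align*}
K(q)={}&q_{xxxxxx}+q^2\left[60|q_x|^2q^*+50q_{xx}(q^*)^2+2q^*_{xxxx}\right]\\
&+q\left[12q^*q_{xxxx}+18q_x^*q_{xxx}+8q_xq^*_{xxx}+70(q^*)^2q_x^2+22|q_{xx}|^2\right]\\
&+10q_x\left[3q^*q_{xxx}+5q_x^*q_{xx}+2q_xq_{xx}^*\right]
+10q^3\left[2q^*q_{xx}^*+(q_x^*)^2\right]+20q^*q_{xx}^2+20q|q|^6 .
\end{align*}
With the Pauli matrices $\sigma_j$, its Lax pair can be written as
\begin{equation}\label{lax}
\phi_x=U\phi,\quad U=ik\sigma_3+\begin{pmatrix}0&iq^*\\ iq&0\end{pmatrix},\qquad
\phi_t=V\phi,\quad V=i\big[\Omega(k)\widehat\Pi\big]_+,\quad \Omega=k^2+32\delta k^6 .
\end{equation}
Here $[\,\cdot\,]_+$ is the polynomial part, and
$\widehat\Pi=\sigma_3+\sum_{j\ge1}\Pi_jk^{-j}$ is the unique formal series with
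$\widehat\Pi_x=[U,\widehat\Pi]$ and $\widehat\Pi^2=\I$. The $\Pi_j$ are Hermitian
differential polynomials in $q,q^*$, and
\begin{equation}\label{jets}
(\Pi_j)_{21}=(i/2)^{j-1}\partial_x^{j-1}q+\text{a polynomial in lower derivatives}.
\end{equation}

Simple and double poles for \eqref{sonls} with NZBCs were treated in \cite{Wu}. Peng and
Chen \cite{PC} obtained the reflectionless bound-state soliton with one pole of order
$N$ and the rogue waves of orders one and two. They found that the first-order peak is
$3A$ for every $\delta$. Our purpose is to solve the amplitude problem for several poles
of any order together with radiation, and to construct the solutions that reach the
maximum. We prove the following.
\begin{itemize}
\item With ZBCs, the maximum over an isospectral class is
$\frac12\|q\|_2^2+\frac1\pi\int\log(1+|s_{21}|)\,dk$ (Theorem \ref{T2}).
\item With NZBCs, no reflection on the branch cut, and the regularity assumptions of
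Section 4.1, the maximum is $(2N+1)A+2\sum\im k_j+\frac1\pi\int\arcsinh|R|\,dk$
(Theorem \ref{T3}).
\item With any reflection on the branch cut, no finite bound exists (Theorem \ref{T4}).
\item A wave within $\varepsilon$ of the maximum is within $\sqrt{25\varepsilon/2}$ of
the extremal profile in a weighted $L^2$ norm (Theorem \ref{T1}). The constant does not
depend on the number or the order of the poles.
\end{itemize}

The paper is arranged as follows. Section 2 proves the bound, its attainment and its
stability in a form that needs no boundary conditions. Section 3 treats ZBCs, Section 4
treats NZBCs, and Section 5 concludes.

Throughout, a \emph{solution} is a smooth solution of \eqref{sonls} on $\R^2$ that is
bounded, together with all its $x$-derivatives, on every strip $|t|\le T$. We write
$\Phi(x,t,k)$ for the fundamental matrix of \eqref{lax} with $\Phi(0,0,k)=\I$; it is
entire in $k$ and unitary for real $k$. The norm of a matrix is its operator norm, and
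$\Cau f(k)=\frac1{2\pi i}\int_\R\frac{f(s)}{s-k}\,ds$.

\section{The Weyl matrix and the highest wave}

In this section we read the potential from the diagonal of the Green's function. This
idea is familiar from trace formulas for self-adjoint operators \cite{GS}, as is the use
of the Riccati equation to compare potentials \cite{Simon}.

\subsection{The construction of the Weyl matrix}
Let $q(x)$ be continuous with $|q|\le L$, and let $k=s+iy$ with $y\ge5L/4$. The
right-hand sides of
\begin{equation}\label{ric}
m_+(x,k)=-i\int_x^\infty e^{2ik(z-x)}(q-q^*m_+^2)(z)\,dz,\qquad
m_-(x,k)=i\int_{-\infty}^xe^{2ik(x-z)}(q^*-qm_-^2)(z)\,dz
\end{equation}
are contractions of the ball $\sup_x|m|\le\frac12$. The fixed points are analytic in
$k$, continuous up to $y=5L/4$, and satisfy
\begin{equation}\label{masym}
|m_\pm|\le\frac{5L}{8y};\qquad 2km_+\to q(x),\quad 2km_-\to-q^*(x)\quad
\text{as }k=iy\to i\infty .
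\end{equation}
Equations \eqref{ric} are the integrated Riccati equations of $\phi_x=U\phi$. Thus
$(1,m_+)^T$ and $(m_-,1)^T$ are proportional to the solutions that decay at $+\infty$
and at $-\infty$, respectively. Define the \emph{Weyl matrix} by
$\Pi=W\sigma_3W^{-1}$, where
$W=\left(\begin{smallmatrix}1&m_-\\ m_+&1\end{smallmatrix}\right)$. Then $\|\Pi\|\le3$
and
\begin{equation}\label{Piasym}
\Pi(x,k)=\sigma_3+\frac{\sigma_1\re q(x)+\sigma_2\im q(x)}{k}+o(k^{-1}),\qquad
k=iy\to i\infty .
\end{equation}
For a solution, $V$ is bounded in $x$, so the $t$-equation preserves decay at
$x=\pm\infty$. Hence, for large $\im k$,
\begin{equation}\label{transport}
\Pi(x,t,k)=\Phi(x,t,k)\,\Pi(0,0,k)\,\Phi(x,t,k)^{-1}.
\end{equation}

Next we collect the conserved data in one scalar function. Take $\xi=-\frac\alpha2+iA$
with $\alpha\in\R$ and $A\ge0$. Take a bounded finite or infinite sequence
$k_j\in\C_+$, with repetitions allowed and $\sum\im k_j<\infty$. Take a measure
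$\tau\ge0$ on $\R$ with all moments finite. Put
\begin{equation}\label{F}
G_\kappa=\frac{k-\kappa^*}{k-\kappa},\qquad F_A=G_\xi^{1/2},\qquad
F(k)=F_A\prod_jG_{k_j}\,\exp\Big(\frac1{\pi i}\int_\R\frac{d\tau(s)}{s-k}\Big),
\end{equation}
where $F_A(\infty)=1$ and the cut is $\eta=[\xi^*,\xi]$. Then $F^{-2}$ is analytic in
$\C_+$ with modulus at most $1$, and
\begin{equation}\label{H}
F(iy)=1+\frac Hy+o(y^{-1}),\qquad H=A+2\sum_j\im k_j+\frac{\tau(\R)}\pi .
\end{equation}
We assume $H>0$. Note that $F$ is analytic for $\im k>H$.

Let $\K(F)$ be the set of bounded continuous $q(x)$ for which $\Sigma=\Pi/F$, taken at
$x=0$, continues from large $\im k$ to an analytic function on $\C_+$ with
$\|\Sigma\|\le1$. A solution is in $\K(F)$ if $q(\cdot,0)$ is. We shall use the
orthonormal vectors
\[
e_\pm=\tfrac1{\sqrt2}(1,\pm i)^T,\qquad \sigma_2e_\pm=\pm e_\pm,\quad
\sigma_3e_\pm=e_\mp,\quad \sigma_1e_\pm=\pm ie_\mp .
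\]

\begin{lemma}\label{L1}
The class $\K(F)$ is invariant under translations, multiplication by constant phases,
and the evolution \eqref{sonls}. Every $q\in\K(F)$ satisfies $|q|\le H$.
\end{lemma}

\begin{proof}
A constant phase conjugates $\Pi$ by a constant unitary matrix. Next fix $(x,t)$, with
$t=0$ if only a profile is given. By \eqref{transport},
$\Sigma(x,t,k)=\Phi\,\Sigma(0,0,k)\Phi^{-1}$ is analytic in $\C_+$. The matrices $U,V$
are polynomials of degree at most $6$ that are skew-Hermitian for real $k$. Therefore
$\|\Phi^{\pm1}\|\le\exp(C(1+|k|)^5\im k)$ in $\C_+$.

It follows that $\limsup\|\Sigma(x,t,k)\|\le1$ at each real point. Also
$\|\Sigma\|\le\|\Pi\|\le3$ in some half plane $\im k\ge y_0$. The Phragm\'en-Lindel\"of
principle in the strip $0<\im k<y_0$ shows that $\Sigma$ is bounded. The same principle
in $\C_+$ then gives $\|\Sigma\|\le1$.

Finally, let $w=e_-^\dagger\Sigma e_+$ at $x=0$. By \eqref{Piasym} and \eqref{H},
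\begin{equation}\label{w}
w(iy)=1-\frac{H-\re q(0)}{y}+o(y^{-1}).
\end{equation}
Since $|w|\le1$, we get $\re q(0)\le H$. The invariances give $|q|\le H$ everywhere.
\end{proof}

\subsection{Darboux transformation and the highest wave}
We recall the dressing argument. Let $q$ be a solution, and let
$E\sim\I+\sum_{j\ge1}E^{(j)}(x,t)k^{-j}$ depend smoothly on $(x,t)$, with bounded
coefficients and $E(k^*)^\dagger=E(k)^{-1}$. Suppose that $E^{\pm1}$ are bounded in $x$
for large $\im k$, and that
\[
\widetilde U=E_xE^{-1}+EUE^{-1},\qquad \widetilde V=E_tE^{-1}+EVE^{-1}
\]
are polynomials in $k$. Expansion at infinity shows that $\widetilde U$ has the form
\eqref{lax} with the potential $\widetilde q$ below. Its formal series is
$E\widehat\Pi E^{-1}$ by uniqueness, and $\widetilde V=i[\Omega E\widehat\Pi E^{-1}]_+$.
So $\widetilde q$ solves \eqref{sonls}, its derivatives are bounded by \eqref{jets}, and
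\begin{equation}\label{dress}
\widetilde q=q+2E^{(1)}_{21},\qquad \widetilde\Pi=E\,\Pi E^{-1}.
\end{equation}
The classical example is the \emph{Darboux step} at $\kappa\in\C_+$ along
$\mathbf c\in\C^2\setminus\{0\}$:
\begin{equation}\label{DT}
D=\I-\frac{\kappa-\kappa^*}{k-\kappa^*}P=(\I-P)+G_\kappa^{-1}P,\qquad
\widetilde q=q-4i(\im\kappa)P_{21},
\end{equation}
where $P$ is the orthogonal projector onto $\Phi(x,t,\kappa)\mathbf c$.

Both $D$ and $D^{-1}/G_\kappa$ are analytic contractions in $\C_+$. Thus any Darboux
step maps $\K(F)$ into $\K(FG_\kappa)$.

We look for a solution with
\begin{equation}\label{PiF}
\Pi(0,0,k)=\sigma_3F^{\sigma_2},\qquad\text{that is,}\qquad
\Pi e_+=Fe_-,\quad \Pi e_-=F^{-1}e_+ .
\end{equation}
The plane wave $Ae^{i(\alpha x+\beta t)}$, with the real frequency $\beta$ fixed by
\eqref{sonls}, satisfies \eqref{PiF} with $F=F_A$; see \eqref{X} below. For
$\mathbf c=e_+$, the matrix $D(0,0,k)$ is a scalar multiple of
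$G_\kappa^{-\sigma_2/2}$. Such a step therefore preserves \eqref{PiF} and replaces $F$
by $FG_\kappa$. This is the synchronized choice used for reflectionless solutions in
\cite{Chin,BLM,GMM}. It leads to the following theorem.

\begin{theorem}\label{T1}
For every $F$ of the form \eqref{F} there is a solution $q_F\in\K(F)$ that satisfies
\eqref{PiF} and $q_F(0,0)=H$. Moreover, every $q\in\K(F)$ satisfies
\begin{equation}\label{stab}
\int_\R|q(x)-q_F(x,0)|^2e^{-8H|x|}\,dx\le\frac{25}2\big(H-\re q(0)\big).
\end{equation}
In particular, if a solution in $\K(F)$ has $q(x_0,t_0)=He^{i\varphi}$, then
$q(x,t_0)=e^{i\varphi}q_F(x-x_0,0)$.
\end{theorem}

\begin{proof}
\emph{Step 1: existence.} We approximate $\tau$ by many small solitons. Start from the
plane wave and apply steps along $e_+$ at the points $k_j$ with $j\le n$. Then apply
$n$ such steps at each non-real point among
\[
\kappa_{ln}=\frac ln+\frac{i}{2\pi n}\,\tau\Big(\Big[\frac ln,\frac{l+1}n\Big)\Big),
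\qquad |l|\le n^2 .
\]
The result $q_n$ satisfies $|q_n|\le H$ and \eqref{PiF} with a function $F_n$. For large
$\im k$ we have $\log G_\kappa=2i\im\kappa/(k-\kappa)+O((\im\kappa)^2)$, so $F_n\to F$.

For each $j$, the sum $c_j=2\sum|\kappa|^{j-1}\im\kappa$ over all the steps is bounded
in $n$. The product of the Darboux matrices and its inverse are majorized,
coefficient by coefficient, by $\exp(\sum_jc_jk^{-j})$. By \eqref{jets} and
\eqref{sonls}, each derivative of $q_n$ is thus bounded on $\R^2$, uniformly in $n$. A
subsequence converges locally, with all derivatives, to a solution $q_F$.

The functions $m_\pm(\cdot,k)$ of $q_n$ are equicontinuous, and their limit points
solve \eqref{ric} for $q_F$. Hence \eqref{PiF} passes to the limit. It gives
$\Sigma e_+=e_-$ and $\Sigma e_-=F^{-2}e_+$, so $q_F\in\K(F)$. Comparison with
\eqref{Piasym} gives $q_F(0,0)=H$.

\emph{Step 2: the deficit controls $m_\pm$.} Let $\varepsilon=H-\re q(0)$, and mark the
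quantities belonging to $q_F(\cdot,0)$ by a tilde. By Lemma \ref{L1} we may take $L=H$.
From now on $k=s+iy$ with $y=5H/4$, and $p_n(s)=n^2/(n^2+s^2)$. The function
$\re(1-w)$ is bounded, harmonic and nonnegative. Poisson's formula, monotone
convergence and \eqref{w} give
\[
\int_\R\re(1-w)\,ds=\lim_{n\to\infty}\int_\R\re(1-w)\,p_n\,ds
=\lim_{n\to\infty}\pi n\re\big(1-w(iy+in)\big)=\pi\varepsilon .
\]
At $x=0$, the vectors $F^{-1}e_+\pm\Sigma e_+=F^{-1}(\I\pm\Pi)e_+$ lie on the
eigenlines of $\Pi$. The eigenlines of $\widetilde\Pi$ are spanned by
$F^{-1}e_+\pm e_-$, which have length at least $1$. So the sine of the angle between
corresponding eigenlines is at most $|\Sigma e_+-e_-|$, that is,
\[
\frac{|m_\pm-\widetilde m_\pm|^2}{(1+|m_\pm|^2)(1+|\widetilde m_\pm|^2)}
\le|\Sigma e_+-e_-|^2\le2\re(1-w).
\]
Consequently
\begin{equation}\label{mdiff}
\int_\R|m_\pm-\widetilde m_\pm|^2(0,s+iy)\,ds\le\frac{25\pi}8\,\varepsilon .
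\end{equation}

\emph{Step 3: $m_\pm$ control the potential.} Write $m=m_+$, and let $\|\cdot\|_2$ be
the norm in $s$. By Plancherel's theorem, the first term in \eqref{ric} has squared
norm at most $\pi H^2/(4y)=\pi H/5$. By Minkowski's inequality, the second term has norm
at most $\frac15\sup_x\|m\|_2$. Iterating from $m=0$ gives
\[
\|m\|_2^2\le\frac{5\pi H}{16},\qquad \|m^2\|_2^2\le\frac{5\pi H}{64}.
\]
The differences $d=m-\widetilde m$ and $f=q-\widetilde q$ satisfy
\[
d_x=-2ikd+if-if^*m^2-i\widetilde q^{\,*}(m+\widetilde m)d .
\]
Put $\mathcal E_n(x)=\int|d|^2p_n\,ds$ and $b_n(x)=\int d\,p_n\,ds=\pi n\,d(x,iy+in)$.
Then
\begin{align*}
\mathcal E_n'&\le(4y+2H)\mathcal E_n+2\im(f^*b_n)+2|f|\,\|m^2\|_2\,\mathcal E_n^{1/2}\\
&\le\big(7+\tfrac5{32}\big)H\mathcal E_n+2\im(f^*b_n)+\tfrac\pi2|f|^2 .
\end{align*}
Multiply by $e^{-8Hx}$ and integrate over $x>0$. As $\mathcal E_n$ is bounded,
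\[
-\mathcal E_n(0)\le\int_0^\infty\Big(2\im(f^*b_n)+\frac\pi2|f|^2\Big)e^{-8Hx}dx .
\]
By \eqref{masym}, $b_n\to-i\pi f/2$ boundedly, so $2\im(f^*b_n)\to-\pi|f|^2$. With
\eqref{mdiff} we obtain $\int_0^\infty|f|^2e^{-8Hx}dx\le25\varepsilon/4$.

The function $m_+$ of the potential $q^*(-x)$ is $-m_-(-x,k)$. So the same estimate
holds on $x<0$, and \eqref{stab} follows.
\end{proof}

The choice $q=e^{i\varphi}q_F$ shows that the power of the deficit in \eqref{stab}
cannot be improved.

\section{The IST with ZBCs and the highest bound-state soliton}

In this section we find $F$ for decaying data. We then show that $q_F$ decays and has
the prescribed scattering coefficient.

\subsection{The construction of $F$ with ZBCs}
Let $q\in L^1(\R)$ be bounded and continuous. The Jost solutions are
$\phi_\pm=\mu_\pm e^{ikx\sigma_3}$, with $\mu_\pm\to\I$ as $x\to\pm\infty$. For real $k$
they lie in $SU(2)$, and $\phi_+=\phi_-S$ with $S=(s_{ij})$. We put $r=s_{21}/s_{11}$.
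The matrix of columns $W_0=(\mu_{+,1},\mu_{-,2})$ is analytic in $\C_+$, continuous up
to $\R$, and tends to $\I$ at infinity. Its determinant is $s_{11}$, and
\begin{equation}\label{adj}
s_{11}\Pi=W_0\sigma_3\adj W_0 .
\end{equation}
On $\R$ the columns of $W_0$ are unit vectors whose inner product has modulus
$|s_{21}|$. Hence $\|W_0\|^2=\|\adj W_0\|^2=1+|s_{21}|$. Define
\begin{equation}\label{g}
g_+=\exp\Cau\big[\log(1+|s_{21}|)\big],\qquad g_-=\frac{s_{11}}{g_+},\qquad
F=\frac{g_+}{g_-} .
\end{equation}
These functions depend only on $s_{11}$, and $|g_\pm|^2=1\pm|s_{21}|$ on $\R$. The
matrix $\Pi/F=g_+^{-2}W_0\sigma_3\adj W_0$ is bounded and analytic in $\C_+$, and its
boundary values have norm at most $1$. Therefore
\begin{equation}\label{contr}
\|\Pi/F\|\le1\quad\text{in }\C_+ .
\end{equation}

Now let $s_{11}$ be the coefficient of a Schwartz function $q_0\neq0$. Then $s_{21}$ is
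a Schwartz function, $s_{11}$ is smooth on $\R$, and
\[
s_{11}=1-\frac{i\|q_0\|_2^2}{2k}+O(k^{-2}),\qquad s_{11}'=O(k^{-2});
\]
see \cite{FT}. The canonical factorization of bounded analytic functions
\cite[Ch.~II]{Garnett} writes $1/s_{11}$ in the form \eqref{F} with $A=0$. Here the
$k_j$ are the zeros of $s_{11}$ in $\C_+$, counted with multiplicity. The measure is
$-\log|s_{11}|\,ds$ plus a singular measure carried by the compact set of real zeros.
(For the role of singular factors in this scattering problem, see \cite{BLaM}.) So $F$
in \eqref{g} also has the form \eqref{F}, and its expansion at infinity gives
\begin{equation}\label{H0}
H=\frac12\|q_0\|_2^2+\frac1\pi\int_\R\log\big(1+|s_{21}(k)|\big)\,dk .
\end{equation}
If $s_{11}$ has no real zeros, the identity $(1+|s_{21}|)/|s_{11}|=|r|+\sqrt{1+|r|^2}$
and \eqref{H} give the equivalent form
\begin{equation}\label{H0b}
H=2\sum_j\im k_j+\frac1\pi\int_\R\arcsinh|r(k)|\,dk .
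\end{equation}

\subsection{Bound-state solitons with arbitrary poles and radiation}
Let $H^{1,1}=\{f:\ f,\,f',\,xf\in L^2(\R)\}\subset L^1(\R)$. We use the following part
of Zhou's bijectivity theorem \cite{Zhou}; see also \cite[\S3]{DP}. \emph{Every
function in $H^{1,1}$ is the reflection coefficient of a potential in $H^{1,1}$ whose
$s_{11}$ has no zeros in $\C_+\cup\R$.}

\begin{theorem}\label{T2}
Let $s_{11}$ be the scattering coefficient of any Schwartz function $q_0\ne0$, and let
$F,H$ be given by \eqref{g}, \eqref{H0}. Every solution whose initial value is
integrable and has this coefficient satisfies $|q(x,t)|\le H$ on $\R^2$, and satisfies
\eqref{stab} at every time.

The solution $q_F$ is one of these. It has $q_F(\cdot,0)\in H^{1,1}$ and obeys the ZBCs
for all $t$. Thus $H$ is the exact maximal amplitude of the isospectral class.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{contr}, Lemma \ref{L1} and Theorem \ref{T1}.
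For the second, we build the extremal profile from one half of a soliton-free potential.

The function $\ell=\log(1+|s_{21}|)$ lies in $H^{1,1}$, and
$k\,\Cau\ell=\Cau[s\ell]-\frac1{2\pi i}\int\ell$. So $g_\pm-1$ belong to the Sobolev
space $W^{1,2}(\R)$, and $k(g_--1)-c\in L^2(\R)$ for some constant $c$. Put
\[
\gamma=1+\frac{c^*}{k+i},\qquad
u=\frac1{\sqrt2}\Big(\frac{2-\gamma g_-}{g_+}\,e_++\gamma e_-\Big),\qquad
v=\frac{g_-e_+-g_+e_-}{i\sqrt2}.
\]
The matrix $B=(u,v)$ is analytic in $\C_+$, continuous up to $\R$, and tends to $\I$.
Since $\det(e_+,e_-)=-i$, we have $\det B=1$. On $\R$, the identity
$|g_+|^2+|g_-|^2=2$ gives $|v|=1$ and
\[
\varrho:=v^\dagger u=\frac{i(g_-^*-\gamma)}{g_+},\qquad
B^\dagger B=\begin{pmatrix}1+|\varrho|^2&\varrho^*\\ \varrho&1\end{pmatrix}.
\]
The choice of $\gamma$ cancels the $1/k$ term, so $\varrho\in H^{1,1}$.

Let $p\in H^{1,1}$ be the soliton-free potential with reflection coefficient $\varrho$.
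Let $M=(\mu_{+,1}/s_{11},\mu_{-,2})$ be formed from the data of $p$ at $x=0$. On $\R$ we
have $M=\mu_-\left(\begin{smallmatrix}1&0\\ \varrho&1\end{smallmatrix}\right)$, so
$M^\dagger M=B^\dagger B$. Thus $MB^{-1}$ is unitary on $\R$. It extends by reflection
to a bounded entire function, and hence equals $\I$. So $\mu_{-,2}(0,k)=v$ for the
potential $p$. In particular
\[
m_-(0,k)=\frac{v_1}{v_2}=\frac{1-F}{i(1+F)},
\]
and \eqref{masym} gives $p(0)=H$.

Define $\widehat q(x)=p(x)$ for $x\le0$ and $\widehat q(x)=p^*(-x)$ for $x\ge0$. Since
$p(0)$ is real, $\widehat q\in H^{1,1}$. For this potential, the map
$\phi\mapsto(\phi_2(-x),-\phi_1(-x))^T$ preserves solutions of $\phi_x=U\phi$. Its Jost
columns at $x=0$ are therefore $(v_2,-v_1)^T$ and $v$. Their determinant is
\[
v_1^2+v_2^2=g_+g_-=s_{11}.
\]
By \eqref{contr}, $\widehat q\in\K(F)$. As $\widehat q(0)=H$, inequality \eqref{stab}
gives $\widehat q=q_F(\cdot,0)$.

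Finally, the local conservation law of mass states that $(|q_F|^2)_t$ is the
$x$-derivative of a differential polynomial. That polynomial is bounded, so
$q_F(\cdot,t)\in L^2$ for every $t$. Since $\partial_xq_F$ is bounded, $q_F\to0$ as
$x\to\pm\infty$.
\end{proof}

For the bound-state solitons of \cite{PC} we have $s_{11}=G_{k_0}^{-N}$, and
\eqref{H0b} reduces to $2N\im k_0$.

For an example with radiation, take $q_0=\lambda\sech x$ with $\lambda>0$. Here
$|s_{21}|=|\sin\pi\lambda|\sech\pi k$ \cite{SY}. Differentiation in $\theta$ shows that
\[
\int_\R\log(1+\cos\theta\,\sech u)\,du=\frac{\pi^2}4-\theta^2,\qquad |\theta|\le\frac\pi2 .
\]
Let $\{\lambda\}$ be the fractional part and take $\theta=\frac\pi2-\pi\{\lambda\}$.
For every $\delta$ we obtain
\[
|q(x,t)|\le\lambda^2+\{\lambda\}\big(1-\{\lambda\}\big).
\]
For $\lambda\le1$ the right-hand side equals $\lambda$. So $\lambda\sech x$ is itself
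the extremal profile, and the solution never exceeds its initial peak.

\section{The IST with NZBCs and the highest rogue wave}

In this section $A>0$, and we start from solutions with
\begin{equation}\label{nzbc}
q(x,0)e^{-i\alpha x}-Ae^{i\theta_\pm}\in L^1(\R_\pm),\qquad \theta_\pm\in\R .
\end{equation}
All matrices are written in the gauge $\psi=e^{i(\alpha x+\beta t)\sigma_3/2}\phi$,
which changes nothing at the origin.

\subsection{The construction of $F$ with NZBCs}
The plane wave has the fundamental matrix $e^{(x+\omega(k)t)X}$, where $\omega$ is a
real polynomial (see \cite[\S3.1]{PC}) and
\begin{equation}\label{X}
X=i\big(k+\tfrac\alpha2\big)\sigma_3+iA\sigma_1=i\rho\,\sigma_3F_A^{\sigma_2}
=i\rho\,Y\sigma_3Y^{-1},\qquad \rho=\frac{k-\xi^*}{F_A},\quad Y=F_A^{-\sigma_2/2}.
\end{equation}
Thus $\rho^2=(k+\frac\alpha2)^2+A^2$, and $\im\rho>0$ in $\C_+\setminus\eta$. The
matrix $Y$ is unitary on $\R$. Put $Y_\theta=e^{-i\theta\sigma_3/2}Y$ and
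$X_\theta=i\rho Y_\theta\sigma_3Y_\theta^{-1}$.

At $t=0$ the Jost solutions are fixed by $\Psi_\pm\sim Y_{\theta_\pm}e^{i\rho x\sigma_3}$
as $x\to\pm\infty$. For real $\rho$ we write $\Psi_+=\Psi_-S$, $S=(S_{ij})$ and
$R=S_{21}/S_{11}$. The Volterra equations give the following standard facts
\cite{BK,BM}. At $x=0$ the columns $\Psi_{+1},\Psi_{-2}$ are analytic in
$\C_+\setminus\eta$. Outside any neighborhood of $\xi$ they are bounded and have
continuous boundary values. Their determinant is $S_{11}$, and $|S_{11}|\to1$ at
infinity.

Let $\eta_+$ be the open segment from $-\frac\alpha2$ to $\xi$. Superscripts $\lf,\rt$
denote boundary values on $\eta_+$ from the left and from the right. Across $\eta_+$ the
function $\rho$ changes sign and the columns of $Y$ are exchanged up to sign. So
$\Psi_{+1}^\lf\parallel\Psi_{+2}^\rt$ and $\Psi_{-2}^\lf\parallel\Psi_{-1}^\rt$. Hence
$\Psi_{+1}^\lf$ and $\Psi_{+1}^\rt$ are always independent, and $S$ is diagonal at a
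point of $\eta_+$ exactly when
\begin{equation}\label{transp}
\Psi_{-2}^\lf\parallel\Psi_{+1}^\rt\qquad\text{and}\qquad
\Psi_{-2}^\rt\parallel\Psi_{+1}^\lf .
\end{equation}
We call $q$ \emph{transparent} if \eqref{transp} holds on all of $\eta_+$. The cut
corresponds to the band of modulational instability, so transparency means that there is
no radiation in this band.

Let $q$ be transparent. Then $S_{11}^{\lf,\rt}\ne0$ and $\Pi^\lf=-\Pi^\rt$ on $\eta_+$,
so $\rho\Pi$ is meromorphic in $\C_+\setminus\{\xi\}$. We assume:
\begin{itemize}
\item[(a)] $S_{11}$ has finitely many zeros $k_1,\dots,k_n$ in $\C_+\setminus\eta$,
counted with multiplicity, and none on $\R$;
\item[(b)] $R$ decays faster than any power of $k$ on $\R$;
\item[(c)] $\rho\Pi$ has a pole of finite order $N\ge0$ at $\xi$. We call $N$ the order
of the rogue wave.
\end{itemize}
By continuity from the cut, $R$ tends to $0$ at $-\frac\alpha2$. So $h=\arcsinh|R|$ is
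continuous on $\R$ and $h(-\frac\alpha2)=0$.

Formula \eqref{adj} holds with $W_0=(\Psi_{+1},\Psi_{-2})$ and $S_{11}$. Its right-hand
side does not vanish at $k_j$, so the order of the pole of $\Pi$ there is the
multiplicity of $k_j$. On $\R$ it gives $\det\Pi=-1$ and
$\operatorname{tr}\Pi^\dagger\Pi=2\cosh2h$, so $\|\Pi\|=e^h$.

The data $N$, $k_j$ and $|R|$ are thus the poles of the meromorphic function $\rho\Pi$
in $\C_+$ and the norm of $\Pi$ on $\R$. We call them the \emph{spectral data}. In this
form they are conserved, by \eqref{transport}, and they make sense without
\eqref{nzbc}. Set
\begin{equation}\label{FN}
F=F_A\,G_\xi^N\prod_{j=1}^nG_{k_j}\,e^{2\Cau h}.
\end{equation}
Since $\Pi/F_A=\rho\Pi/(k-\xi^*)$, the matrix $\Pi/F$ is analytic and bounded in $\C_+$.
It has norm $1$ on $\R$. Therefore $q\in\K(F)$.

\subsection{Rogue waves of arbitrary order with breathers and radiation}
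To control the boundary values of $q_F$, we now construct it from an RHP. Apply to the
plane wave $N$ steps at $\xi$ and then steps at $k_1,\dots,k_n$, all along $e_+$. Call
the result $q_1$, with fundamental matrix $\Phi_1$.

\begin{rhp}\label{R1}
Find $E(x,t,k)$, with $E-\I$ the Cauchy transform of a function in $L^2(\R)$, such that
\[
E_+=E_-J\quad\text{on }\R,\qquad J=\Phi_1e^{-h\sigma_2}\Phi_1^{-1}.
\]
\end{rhp}

The matrix $J$ is Hermitian with eigenvalues $e^{\pm h}$. Let $\mathcal P$ be the
orthogonal projection onto the Hardy space of $\C_-$. For $\mu=E_--\I$ in that space,
the problem reads $\mathcal P[\mu J]=-\mathcal P[J-\I]$. The operator on the left is
self-adjoint and at least $e^{-\|h\|_\infty}$. So there is a unique solution, and in
Hilbert-Schmidt norms
\begin{equation}\label{coer}
\|E_--\I\|_2\le\|J^{-1}\|_\infty\|J-\I\|_2,\qquad
E^{(j)}=-\frac1{2\pi i}\int_\R E_-(J-\I)s^{j-1}ds .
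\end{equation}
By (b), every $E^{(j)}$ is bounded on $\R^2$. So is $E$ itself for fixed $k\notin\R$.
Since $J_x=[U,J]$ and $J_t=[V,J]$, the dependence on $(x,t)$ is smooth. Liouville's
theorem gives $\det E=1$, and uniqueness gives $E(k^*)^\dagger=E(k)^{-1}$.

The jump of $E\Phi_1$ does not depend on $(x,t)$. So $\widetilde U$ and $\widetilde V$
are entire with polynomial growth, and \eqref{dress} applies. At the origin the RHP has
the explicit solution $E=e^{-\sigma_2\Cau h}$. Hence the solution
\begin{equation}\label{qF}
q_F=q_1+2e^{i(\alpha x+\beta t)}E^{(1)}_{21}
\end{equation}
satisfies \eqref{PiF} with $F$ from \eqref{FN}, and it can serve as $q_F$ in Theorem
\ref{T1}.

\begin{theorem}\label{T3}
Let $q$ be a transparent solution satisfying \eqref{nzbc} and (a)--(c). Then on $\R^2$
\begin{equation}\label{HN}
|q(x,t)|\le H=(2N+1)A+2\sum_{j=1}^n\im k_j+\frac1\pi\int_\R\arcsinh|R(k)|\,dk,
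\end{equation}
and \eqref{stab} holds at every time. The solution \eqref{qF} has the same spectral data
and $q_F(0,0)=H$. For each $t$, the function $q_Fe^{-i(\alpha x+\beta t)}$ tends to
limits of modulus $A$ as $x\to\pm\infty$.
\end{theorem}

\begin{proof}
The inequalities follow from $q\in\K(F)$. The spectral data of $q_F$ are read from
\eqref{PiF}. It remains to find the limits. Fix $t$ and let $x\to+\infty$.

\emph{Step 1: the Darboux matrices converge.} Since $X^2=-\rho^2\I$ vanishes at $\xi$,
the Taylor coefficients of $e^{(x+\omega t)X}$ at $k=\xi$ are polynomials in $x$. A step
replaces $\Phi$ by $D\Phi D(0,0,k)^{-1}$. By induction, the first $N$ projectors are
bounded rational functions of $x$, and so they converge.

For the remaining steps we use Perron's theorem \cite[Ch.~X]{Hartman}: if the matrix of
a $2\times2$ linear system tends to a matrix whose eigenvalues have different real
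parts, then the direction of each nonzero solution tends to an eigenline. After each
step, the limit of the Darboux matrix intertwines the limits of the old and new
coefficient matrices. Comparing determinants shows that the new limit is again some
$X_\theta$. Its eigenvalues at $k_j$ are $\pm i\rho(k_j)$, so Perron's theorem applies.

Thus the product $\mathbf D$ of all the Darboux matrices tends to a limit
$\mathbf D_\infty$, uniformly on $\R$. Also $q_1e^{-i(\alpha x+\beta t)}\to Ae^{i\theta}$
for some $\theta$, and $\mathbf D_\infty Y=Y_\theta\Lambda$ with $\Lambda$ diagonal and
unitary on $\R$.

\emph{Step 2: simplification of the jump.} Let $J,J'$ be two positive jumps, with
solutions $E,E'$. Then
\[
E^{(1)}-E'^{(1)}=-\frac1{2\pi i}\int_\R E_-(J-J')(E'_+)^{-1}ds .
\]
By \eqref{coer}, this is $O(\|J-J'\|_1+\|J-J'\|_\infty)$ as long as the jumps and their
inverses stay bounded and $J-\I$, $J'-\I$ stay bounded in $L^2$. The matrices $Y$ and
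$\mathbf D(0,0,k)$ commute with $\sigma_2$, so
\[
J=\mathbf DYe^{i\rho(x+\omega t)\sigma_3}e^{-h\sigma_2}
e^{-i\rho(x+\omega t)\sigma_3}(\mathbf DY)^{-1}.
\]
We may therefore replace $\mathbf D$ by $\mathbf D_\infty$, with an error $o(1)$. We may
also take $h\in C_c^\infty(\R\setminus\{-\frac\alpha2\})$, with an error that is
arbitrarily small uniformly in $x$. Then
\[
J=Y_\theta\begin{pmatrix}\cosh h&ze^{2i\rho x}\\ z^*e^{-2i\rho x}&\cosh h\end{pmatrix}
Y_\theta^{-1}=(\I+Z)^\dagger\Delta_+^\dagger\Delta_+(\I+Z),
\]
where $z(k)$ is smooth, $|z|=\sinh h$, and
\[
Z=\frac{ze^{2i\rho x}}{\cosh h}\,Y_\theta\begin{pmatrix}0&1\\0&0\end{pmatrix}Y_\theta^{-1},
\qquad \Delta=\exp\big(-iX_\theta\,\Cau[\rho^{-1}\log\cosh h]\big).
\]
The matrices $\Delta^{\pm1}$ are bounded and analytic in $\C_+$ and analytic at
infinity. The value $\Delta(\infty)$ is diagonal and unitary.

\emph{Step 3: the limit.} On the support of $z$ we have $\rho'>0$. Integration by parts
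shows that $\widehat Z(u)=\int Ze^{-iku}dk$ and its derivatives are $O((x+|u|)^{-m})$
for $u\le1$ and every $m$. Let $\chi$ be smooth, equal to $0$ for $u\le0$ and to $1$ for
$u\ge1$. Let $Z'$ have Fourier transform $\chi\widehat Z$. Then $Z'$ is analytic and
rapidly decreasing in $\C_+$, and $Z-Z'\to0$ in $L^1\cap L^\infty$.

Since $\det(\I+Z)=1$, the maximum principle shows that
$E'=\Delta(\infty)^{-1}\Delta(\I+Z')$ is invertible in $\C_+$ for large $x$. Extended to
$\C_-$ by symmetry, it solves the RHP with jump $J'=(E'_+)^\dagger E'_+$. We have
$J-J'\to0$ in $L^1\cap L^\infty$. So $E^{(1)}$ tends to the coefficient $\Gamma$ of
$k^{-1}$ in $\Delta(\infty)^{-1}\Delta$.

As $\Delta$ commutes with $X_\theta$, conjugation by $\Delta(\infty)^{-1}\Delta$ maps
$X_\theta$ to $\Delta(\infty)^{-1}X_\theta\Delta(\infty)$. The constant term of the
$(2,1)$ entry gives $|Ae^{i\theta}+2\Gamma_{21}|=A$. This is the required limit. For
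$x\to-\infty$ we use the opposite triangular factorization.
\end{proof}

For $R=0$, $n=0$ and $N=1$, formula \eqref{HN} is the value $3A$ of \cite{PC}. Spatially
periodic breathers do not satisfy \eqref{nzbc}. They are still covered by Lemma \ref{L1}
and Theorem \ref{T1}, because they arise from Darboux steps.

\subsection{Reflection on the branch cut}
Transparency cannot be dropped. Without it, three isospectral Darboux steps near the cut
can imitate an arbitrary step on the cut.

\begin{theorem}\label{T4}
Let $q$ be a solution that satisfies \eqref{nzbc} and is not transparent. Then there are
solutions satisfying \eqref{nzbc}, with the same $\theta_\pm$ and the same $S_{11}$,
whose amplitude at the origin is arbitrarily large. Their Weyl matrices are conjugate to
that of $q$ by matrices that are analytic and invertible at $\xi$.
\end{theorem}

\begin{proof}
\emph{Step 1: isospectral steps.} Let $\kappa\in\C_+\setminus\eta$ with
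$S_{11}(\kappa)\ne0$. Apply \eqref{DT} along $\Psi_{+1}(0,\kappa)$. At $t=0$ write
$\Psi_{+1}=Y_{\theta_\pm}(a_1,a_2)^T$. Since $S_{11}(\kappa)\neq0$, the ratio
$\zeta=a_2/a_1$ tends to $0$ at both ends. For large $|x|$ it satisfies
$\zeta_x=-2i\rho\zeta+f$ with $f$ integrable. Since $\im\rho\ne0$, $\zeta$ is integrable
there too.

Hence $P$ approaches its limits integrably. These limits are the conjugates of one
projector by $e^{-i\theta_\pm\sigma_3/2}$. So $\widetilde q$ satisfies \eqref{nzbc} with
phases $\theta_\pm+\vartheta$, and
\[
D(\pm\infty,0,k)\,Y_{\theta_\pm}=Y_{\theta_\pm+\vartheta}\,\Lambda
\]
with the same $\vartheta$ and the same diagonal $\Lambda$ at both ends. Therefore
$\widetilde\Psi_\pm=D\Psi_\pm\Lambda^{-1}$ and $\widetilde S=\Lambda S\Lambda^{-1}$.

Thus $S_{11}$ is unchanged, and so is the set where \eqref{transp} fails. The matrix $D$
is invertible at $\xi$, and a constant phase removes $\vartheta$. The same holds for a
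step along $\Psi_{-2}$.

\emph{Step 2: three directions.} From here on everything is evaluated at the origin. The
set where \eqref{transp} fails is open in $\eta_+$. The boundary values of $S_{11}$
cannot vanish on an arc. So there is a point $\kappa_0\in\eta_+$ where \eqref{transp}
fails and $S_{11}^\lf S_{11}^\rt\ne0$.

Let $u=\Psi_{+1}^\lf(\kappa_0)$ and $v=\Psi_{+1}^\rt(\kappa_0)$. After exchanging left
and right if necessary, we have
\[
\Psi_{-2}^\rt(\kappa_0)=au+bv,\qquad ab\ne0 .
\]
Take distinct points $\kappa_j=\kappa_0+\epsilon z_j$, $j=1,2,3$, with $\re z_1<0$ and
$\re z_2,\re z_3>0$. Apply isospectral steps at $\kappa_1$ and $\kappa_2$ along the
current $\Psi_{+1}$, and then at $\kappa_3$ along the current $\Psi_{-2}$. Let
$\epsilon\downarrow0$.

The first projector tends to the projector $P_u$ onto $u$. The second projects onto
$D_1(\kappa_2)\Psi_{+1}(\kappa_2)\to(\I-P_u)v\neq0$, so it tends to $\I-P_u$. By
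\eqref{DT}, these two steps together change $q(0,0)$ by $o(1)$. Their product
$T=D_2D_1$ tends to $G_{\kappa_0}^{-1}\I$ uniformly near $\kappa_0$. It satisfies
$T(\kappa_j)\Psi_{+1}(\kappa_j)=0$ for $j=1,2$.

Expand $\Psi_{-2}(\kappa_3)$ in the basis $\Psi_{+1}(\kappa_1),\Psi_{+1}(\kappa_2)$. The
direction of the third step is then
\[
T(\kappa_3)\Psi_{-2}(\kappa_3)
=\frac{\epsilon}{\kappa_0-\kappa_0^*}\big[a(z_3-z_1)u+b(z_3-z_2)v+o(1)\big].
\]
The ratio $\nu=(z_3-z_2)/(z_3-z_1)$ can be any non-real number. Indeed, take $z_3=1$,
$z_1=-1-i\lambda$ and $z_2=1-\nu(2+i\lambda)$, with $\lambda$ real and $\lambda\im\nu$
large.

So the third direction can be placed arbitrarily near any line in $\C^2$. Place it near
$(1,ie^{i\varphi})^T$, where $q(0,0)=|q(0,0)|e^{i\varphi}$. By \eqref{DT}, the three
steps change $q(0,0)$ by nearly $2e^{i\varphi}\im\kappa_0$. They therefore raise
$|q(0,0)|$ by at least $\im\kappa_0$. By Step 1 the construction can be repeated with the
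same $\kappa_0$ any number of times.
\end{proof}

\section{Conclusion}

We have found the exact maximal amplitude of the SONLS equation in terms of its
conserved scattering data. The contributions add. The background gives $A$, each
eigenvalue gives $2\im k_j$, each order of the rogue wave gives $2A$, and the radiation
on the real axis gives $\frac1\pi\int\arcsinh|R|\,dk$. The highest wave has the explicit
Weyl matrix \eqref{PiF} at its peak, and its profile is stable in the sense of
\eqref{stab}. Radiation on the branch cut removes every bound. The proofs use only that
$\Omega$ is a real polynomial. So the maximum does not depend on $\delta$, and the
theorems hold for every equation of the focusing hierarchy.

Two points are not settled here. The theorems concern a whole isospectral class, and
they do not say how close one given solution comes to the maximum during its evolution.
Also, for the extremal solution with NZBCs we proved convergence to the background, but
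not the integrable rate in \eqref{nzbc}.

\begin{thebibliography}{99}
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP 34 (1972) 62--69.
\bibitem{Zhou} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998) 697--731.
\bibitem{BK} G. Biondini, G. Kova\v{c}i\v{c}, Inverse scattering transform for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions, J. Math. Phys. 55 (2014) 031506.
\bibitem{BM} D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722--1805.
\bibitem{BB} D. Bilman, R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schr\"odinger equation, J. Nonlinear Sci. 29 (2019) 2185--2229.
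\bibitem{GMM} A. Gkogkou, G. Mazzuca, K. D. T-R McLaughlin, Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness, arXiv:2602.05101.
\bibitem{WYWH} L. Wang, C. Yang, J. Wang, J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schr\"odinger equation, arXiv:1703.09624.
\bibitem{BLM} D. Bilman, L. Ling, P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy, Duke Math. J. 169 (2020) 671--760.
\bibitem{Chin} S. A. Chin, O. A. Ashour, S. N. Nikoli\'c, M. R. Beli\'c, Peak-height formula for higher-order breathers of the nonlinear Schr\"odinger equation on non-uniform backgrounds, arXiv:1611.02753.
\bibitem{BT} M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 354 (2017) 525--547.
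\bibitem{Wright} O. C. Wright, Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schr\"odinger equation, Nonlinearity 32 (2019) 1929.
\bibitem{Ank} A. Ankiewicz, D. J. Kedziora, A. Chowdury, U. Bandelow, N. Akhmediev, Infinite hierarchy of nonlinear Schr\"odinger equations and their solutions, Phys. Rev. E 93 (2016) 012206.
\bibitem{Wu} X. Wu, S.-F. Tian, J.-J. Yang, Z.-Q. Li, Riemann-Hilbert problem for the sextic nonlinear Schr\"odinger equation with non-zero boundary conditions, arXiv:2008.07778.
\bibitem{PC} W. Peng, Y. Chen, Bound-state soliton and rogue wave solutions for the sixth-order nonlinear Schr\"odinger equation via inverse scattering transform method, arXiv:2103.14296.
\bibitem{GS} F. Gesztesy, B. Simon, The xi function, Acta Math. 176 (1996) 49--71.
\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999) 1029--1057.
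\bibitem{FT} L. D. Faddeev, L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.
\bibitem{Garnett} J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981.
\bibitem{BLaM} D. Bilman, T. Laurens, P. D. Miller, Spectral characterization of rogue waves of infinite order, arXiv:2612.35928.
\bibitem{DP} P. Deift, J. Park, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data, arXiv:1006.4909.
\bibitem{SY} J. Satsuma, N. Yajima, Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media, Prog. Theor. Phys. Suppl. 55 (1974) 284--306.
\bibitem{Hartman} P. Hartman, Ordinary Differential Equations, Wiley, 1964.
\end{thebibliography}

\end{document}
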